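\documentclass[leqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sEnd}{\mathscr{E}\mathrm{nd}}
\newcommand{\fr}{\mathfrak{r}}

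\title{A $G_2$--instanton over a twisted connected sum\\
from tautological bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Walpuski's theorem that a twisted connected sum found
by Crowley and Nordstr\"om carries an irreducible unobstructed $G_2$--instanton
on an $\SO(3)$--bundle. The two holomorphic bundles required for the gluing are
twisted pullbacks of the tautological bundles on $\Gr(2,3)$ and $\Gr(2,5)$.
\end{abstract}

\section{Introduction}

We begin with the notions needed to state the result.

\begin{definition}
A \textbf{$G_2$--instanton} over a compact $G_2$--manifold $(Y,\phi)$ is a
connection $A$ with $F_A\wedge *\phi=0$. It is \textbf{irreducible} if its
adjoint bundle has no non-zero parallel section. It is \textbf{unobstructed} if
every solution of the linearised equation $\mathrm{d}_Aa\wedge *\phi=0$ is of
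the form $a=\mathrm{d}_A\xi$.
\end{definition}

Such connections are the basic objects in the enumerative theory proposed by
Donaldson and Thomas \cite{DT98}. One place to look for them is on the twisted
connected sums of Kovalev \cite{Kov03} and of Corti, Haskins, Nordstr\"om and
Pacini \cite{CHNP15}, which are assembled from the following data.

\begin{definition}
Let $W$ be a Fano $3$--fold and let $\Sigma\in|-K_W|$ be a smooth $K3$ surface
lying in an anticanonical pencil whose base locus is a smooth curve. Blow up
this curve to obtain $Z\to W$, and identify $\Sigma$ with its proper transform,
an anticanonical divisor of $Z$. The pair $(Z,\Sigma)$ is a
\textbf{building block of Fano type}. It is \textbf{framed} by choosing a
K\"ahler class on $Z$ and a hyperk\"ahler structure
$(\omega_I,\omega_J,\omega_K)$ on $\Sigma$ such that the former restricts to
$[\omega_I]$ and $\omega_J+i\omega_K$ is a holomorphic $2$--form. Two framed
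building blocks $(Z_\pm,\Sigma_\pm)$ are \textbf{matched} by a diffeomorphism
$\fr\colon\Sigma_+\to\Sigma_-$ if
\[
\fr^*(\omega_{I,-},\omega_{J,-},\omega_{K,-})
=(\omega_{J,+},\omega_{I,+},-\omega_{K,+}).
\]
\end{definition}

Observe that $\fr$ is an orientation-preserving isometry. A matched pair
determines a compact $7$--manifold $Y$, the \textbf{twisted connected sum}, with
torsion-free $G_2$--structures $\phi_T$ for $T\gg1$. S\'a Earp and Walpuski
reduced the construction of $G_2$--instantons over $Y$ to a problem about
holomorphic bundles. We need their theorem only in the rigid case and in rank
two. As usual, $\sEnd_0$ denotes trace-free endomorphisms, and a bundle $\sE$ on
a $K3$ surface is called \textbf{spherical} if $H^*(\sEnd_0(\sE))=0$.

\begin{theorem}[S\'a Earp and Walpuski \cite{SW15}]\label{Thm_Gluing}
Suppose that $\fr$ matches the framed building blocks $(Z_\pm,\Sigma_\pm)$ and
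that $\sE_\pm\to Z_\pm$ are rank $2$ holomorphic vector bundles such that:
\begin{enumerate}
\item[(a)] $c_i(\sE_+|_{\Sigma_+})=\fr^*c_i(\sE_-|_{\Sigma_-})$ for $i=1,2$;
\item[(b)] $\sE_\pm|_{\Sigma_\pm}$ is spherical and $\mu$--stable with respect
to $\omega_{I,\pm}$;
\item[(c)] $H^1(Z_\pm,\sEnd_0(\sE_\pm))=0$.
\end{enumerate}
Then there is an $\SO(3)$--bundle over $Y$ which, for every $T\gg1$, admits an
irreducible unobstructed $G_2$--instanton with respect to $\phi_T$.
\end{theorem}

\begin{remark}
This specialisation of the main theorem of \cite{SW15} is the one used in
\cite{Wal16}. The general theorem asks for stability, for a transversality
condition in $H^1(\sEnd_0(\sE_+|_{\Sigma_+}))$, for the vanishing of
$H^1(\sEnd_0(\sE_\pm)(-\Sigma_\pm))$, and for a lift of $\fr$ identifying the
anti-self-dual connections on $\sE_\pm|_{\Sigma_\pm}$. The first three
requirements follow at once from (b) and (c). The lift comes from Mukai's
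uniqueness argument \cite{Muk87}. The pullback by $\fr$ of the connection over
$\Sigma_-$ defines a $\mu$--stable bundle $\sE'$ on $\Sigma_+$, and
$\chi(\sE_+|_{\Sigma_+},\sE')=2$ by (a) and (b). Serre duality then gives a
non-zero map between the two bundles in one direction or the other, and by
stability it is an isomorphism.
\end{remark}

The first example satisfying these hypotheses was found by Walpuski. The purpose
of this note is to reprove his result.

\begin{theorem}[Walpuski \cite{Wal16}]\label{Thm_Main}
There are matched framed building blocks of Fano type, obtained from the families
\#13 and \#14 of Fano $3$--folds with Picard number two \cite[Table~2]{MM81}, and
rank $2$ holomorphic vector bundles on them which satisfy the hypotheses of
Theorem~\ref{Thm_Gluing}. Consequently, for $T\gg1$ the twisted connected sum
$(Y,\phi_T)$ has an irreducible unobstructed $G_2$--instanton with structure
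group $\SO(3)$.
\end{theorem}

In \cite{Wal16} the bundles are obtained indirectly from the $K3$ fibrations
$Z_\pm\to\PP^1$. Kuleshov's existence theorem \cite{Kul90} provides a bundle on
each smooth fibre, and a Noether--Lefschetz theorem together with a bound on
destabilising classes shows that it is stable on very general fibres. These
bundles are then assembled using relative moduli spaces of sheaves, a universal
sheaf, and Thomas' analysis \cite{Tho00} of fibres with rational double points.
For this to work, the matching theorem has to be adapted so that it yields very
general building blocks.

None of these steps is needed, because the bundles can be written down. A Fano
$3$--fold of type \#13 is a conic bundle over $\PP^2=\Gr(2,3)$, and one of type
\#14 is a blow-up of a linear section of $\Gr(2,5)$. On both sides we pull back
the tautological bundle and twist it by a line bundle; see \eqref{Eq_Bundles}.
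Rigidity is then an instance of Bott's theorem, and stability follows by bounding
the degree of a linear system on a $K3$ surface. No genericity is involved: the
construction works for every pair of building blocks matched in the manner of
Crowley and Nordstr\"om (Theorem~\ref{Thm_Explicit}). On the other hand, it is
tied to these two families and does not recover the abstract criterion at the end
of \cite{Wal16}.

\begin{remark}
The matching is due to Crowley and Nordstr\"om \cite{CN21}, and the Chern classes
we aim for are those chosen in \cite{Wal16}. Pulling bundles back from the Fano
$3$--fold is the strategy of Jardim, Menet, Prata and S\'a Earp \cite{JMPS17}.
Menet, Nordstr\"om and S\'a Earp \cite{MNS21}, who construct a different example
by the Hartshorne--Serre correspondence, point out that twisting makes $c_1$
relevant only modulo $2$. Proposition~\ref{Prop_Rigid} combines two known facts:
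the tautological bundle on the quintic del Pezzo $3$--fold is exceptional
\cite{Orl91}, and exceptional bundles restrict to spherical bundles on
anticanonical surfaces (see \cite[Example~3.14]{ST01} or
\cite[Lemma~2.3]{Pol11}). Controlling the quotients of a globally generated
bundle on a $K3$ surface by their sections is a technique of Lazarsfeld and
Mukai; see \cite{Laz86,BKM24}. Our contribution is the observation that the
tautological bundles fit this matching, and the proof that they are stable for
the polarisations it dictates.
\end{remark}

\section{The twisted connected sum}

This section fixes notation and recalls why the matching exists. Its content is
known; we merely use bases which suit the bundles.

\subsection{Building blocks of Fano type}\label{Sec_Blocks}

If $(Z,\Sigma)$ arises from $W$, then $\Pic(W)$ embeds primitively into
$H^2(\Sigma,\mathbf{Z})$, and its image $N$ is also the image of
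$H^2(Z,\mathbf{Z})$ \cite[Proposition~3.15]{CHNP15}. The induced form on $N$ is
$x\cdot y\cdot(-K_W)$. We use the same letter for a divisor class on $W$ and for
its pullbacks to $Z$ and $\Sigma$.

The two families in Theorem~\ref{Thm_Main} are as follows \cite[Table~2]{MM81}.
In each case $W_\pm$ is a blow-up along a smooth curve, $H$ is the pullback of
the hyperplane class, and $E$ is the exceptional divisor.
\begin{itemize}
\item (\#13) $W_+$ is the blow-up of a smooth quadric in $\PP^4$ along a curve of
genus $2$ and degree $6$. Its second extremal contraction is a conic bundle
$W_+\to\PP^2$, under which the class of a line pulls back to
$G:=2H-E$.\footnote{To confirm the class, use $H^3=2$, $H^2E=0$, $HE^2=-6$,
$E^3=-20$ to get $(aH-bE)^3=2(a-2b)(a^2+2ab-5b^2)$. So $G^3=0$ makes $G$ a
multiple of $2H-E$, and $G^2\cdot(-K_{W_+})=2$ fixes the multiple.}
\item (\#14) $W_-$ is the blow-up of a smooth $3$--dimensional linear section
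$V_5=\Gr(2,5)\cap\PP^6$ along an elliptic curve cut out by two hyperplanes. Here
we put $G:=H-E$.
\end{itemize}
In both cases $|G|$ and $|H|$ are base-point free, $(G,H)$ is a basis of
$N_\pm=\Pic(W_\pm)$, and
\begin{equation}\label{Eq_K}
-K_{W_\pm}=G+H.
\end{equation}
The following table records the forms on $N_\pm$ and defines classes $A_\pm$,
$B_\pm$ and $D_\pm$.\footnote{The basis is determined by the form and by $-K$.
Indeed, the only non-trivial isometry of $N_\pm\otimes\R$ fixing $G+H$ is
$x\mapsto\frac1{10}\bigl(x\cdot(G+H)\bigr)(G+H)-x$, and it does not map $G$ into
$N_\pm$.}
\begin{equation}\label{Eq_Table}
\begin{array}{c|ccc|ccc|c}
 & G^2 & G\cdot H & H^2 & A_\pm & B_\pm & D_\pm & A_\pm^2\\ \hline
+ & 2 & 6 & 6 & G+H & 3G-2H & G-H & 20\\
- & 0 & 5 & 10 & 2G+H & 4G-H & G & 30
\end{array}
\end{equation}
By \eqref{Eq_K}, $A_\pm$ is ample on $W_\pm$. Moreover, $A_\pm\cdot B_\pm=0$ and
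$B_\pm^2=-30$.

\subsection{Matching building blocks}

Denote by $L$ the $K3$ lattice. We quote the orthogonal matching theorem in the
case of Fano $3$--folds, for which its genericity hypothesis is supplied by
Beauville's theorem \cite{Bea04}; see \cite[Proposition~6.9]{CHNP13}.

\begin{theorem}[{\cite[Proposition~6.18]{CHNP15}}]\label{Thm_Matching}
Consider two deformation families of Fano $3$--folds with base-point free
anticanonical systems, and primitive embeddings $N_\pm\subset L$ of their Picard
lattices. Assume that $N_\pm\otimes\R$ is spanned by $N_+\cap N_-$ and
$N_\pm\cap N_\mp^\perp$, and that $N_\pm\cap N_\mp^\perp$ contains a class which
is ample throughout the respective family. Then there are framed building blocks
$(Z_\pm,\Sigma_\pm)$ arising from these families, isometries
$h_\pm\colon L\to H^2(\Sigma_\pm,\mathbf{Z})$ extending the restriction maps on
$N_\pm$, and a matching $\fr$ with $\fr^*=h_+\circ h_-^{-1}$.
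\end{theorem}

\subsection{The matching of Crowley and Nordstr\"om}

\begin{prop}[\cite{CN21}]\label{Prop_CN}
There are framed building blocks arising from \#13 and \#14 which are matched by
an $\fr$ with $\fr^*B_-=B_+$.
\end{prop}

\begin{proof}
The pair $(D_\pm,B_\pm)$ is a basis of $N_\pm$. Let $\Lambda$ be the even lattice
with basis $(x_1,x_2,x_3)=(D_+,D_-,B)$ and Gram matrix
\[
(g_{ij})=\begin{pmatrix}-4&-2&-12\\-2&0&-5\\-12&-5&-30\end{pmatrix}.
\]
By \eqref{Eq_Table}, identifying $B_\pm$ with $B$ makes $N_\pm$ a primitive
sublattice of $\Lambda$, and $N_+\cap N_-$ is generated by $B$. The matrix shows
that $A_+=2B-5D_+$ is perpendicular to $N_-$ and that $A_-=6D_--B$ is
perpendicular to $N_+$. If $(e_i,f_i)$, $i=1,2,3$, are standard bases of three
mutually orthogonal hyperbolic planes in $L$, then
\[
x_i\mapsto e_i+\tfrac12g_{ii}f_i+\sum_{j<i}g_{ij}f_j
\]
is a primitive isometric embedding of $\Lambda$ into $L$. Now apply
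Theorem~\ref{Thm_Matching}.
\end{proof}

\section{Bundles on the building blocks}

Let $(Z_\pm,\Sigma_\pm)$ be arbitrary building blocks arising from \#13 and \#14.
Set
\[
n_+:=3,\quad X_+:=\PP^2=\Gr(2,3)
\qquad\text{and}\qquad
n_-:=5,\quad X_-:=V_5\subset\Gr(2,5).
\]
Section~\ref{Sec_Blocks} provides surjective morphisms
$\pi_\pm\colon Z_\pm\to W_\pm\to X_\pm$. Let $\sU$ be the tautological rank $2$
subbundle over $\Gr(2,n_\pm)$ and put $\sF_\pm:=\pi_\pm^*\sU^*$. Then
$c_1(\sF_+)=G$ and $c_1(\sF_-)=H$. Our bundles are
\begin{equation}\label{Eq_Bundles}
\sE_+:=\sF_+(G-H)\qquad\text{and}\qquad\sE_-:=\sF_-(2G-H).
\end{equation}
The twists are chosen so that $c_1(\sE_\pm)=B_\pm$. They affect neither $\sEnd_0$
nor $\mu$--stability, so we may work with $\sF_\pm$. We drop the subscript $\pm$
when an argument applies to both signs.

\begin{prop}\label{Prop_Rigid}
$H^*(Z,\sEnd_0(\sF))=0$, and $\sF|_\Sigma$ is spherical.
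\end{prop}

\begin{proof}
Bott's theorem \cite{Bot57} says that, for $a\geq b$, the bundle
$\Sym^{a-b}\sU^*\otimes\sO(b)$ on $\Gr(2,n)$ has no cohomology if the sequence
\[
(a+n-1,\ b+n-2,\ n-3,\ \ldots,\ 1,\ 0)
\]
has a repeated entry. The bundle $\sEnd_0(\sU^*)(-j)$ corresponds to
$(a,b)=(1-j,-1-j)$. For $n=3$ and $j=0$ the sequence is $(3,0,0)$. For $n=5$ it
is $(5-j,2-j,2,1,0)$, which has a repeated entry for $j=0,1,2,3$. Using the
Koszul resolution of $V_5\subset\Gr(2,5)$ in the second case, we obtain
$H^*(X,\sEnd_0(\sU^*))=0$ for both signs.

The morphism $\pi$ is a composition of blow-ups along smooth curves and, for the
sign $+$, a conic bundle. Hence $R\pi_*\sO_Z=\sO_X$, and the projection formula
gives the first assertion.

Since $\sEnd_0(\sF)$ is self-dual and $K_Z=-\Sigma$, Serre duality shows that
$\sEnd_0(\sF)(-\Sigma)$ has no cohomology either. The second assertion follows
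from the sequence
\[
0\to\sEnd_0(\sF)(-\Sigma)\to\sEnd_0(\sF)\to\sEnd_0(\sF|_\Sigma)\to0.\qedhere
\]
\end{proof}

It remains to prove stability. The bundle $\sF$ is generated by the space
$(\C^n)^*$ of tautological sections, and we will use the following property of
these sections.

\begin{lemma}\label{Lem_Wedge}
If $s,t\in(\C^n)^*$ are linearly independent, then the section $s\wedge t$ of
$\det\sF$ does not vanish identically on $\Sigma$.
\end{lemma}

\begin{proof}
First we show that the Pl\"ucker coordinate $s\wedge t$ is non-zero on $X$. This
is clear for $\PP^2$. Suppose that it vanishes on $V_5$. Since $V_5$ spans
$\PP^6$, it is then cut out in $\Gr(2,5)$ by $s\wedge t$ and two further linear
forms. These two forms have a common zero $p$ on the plane
$\Gr(2,\ker s\cap\ker t)\cong\PP^2$. Both $s$ and $t$ vanish at $p$, so
$s\wedge t$ vanishes there to second order. Thus $V_5$ is singular at $p$, which
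is a contradiction.

Therefore $s\wedge t$ defines a non-zero section on $W$. If this vanished on
$\Sigma$, then $c_1(\sF)+K_W$ would be effective on $W$. By \eqref{Eq_K} this
class is $-H$ for the sign $+$ and $-G$ for the sign $-$, and neither is
effective.
\end{proof}

We also need the classical description of linear systems on $K3$ surfaces.

\begin{theorem}[{Saint-Donat \cite[Proposition~2.6]{SD74}}]\label{Thm_SD}
Let $M$ be a line bundle on a smooth projective complex $K3$ surface such that
$h^0(M)\geq2$ and $|M|$ has no fixed component. Then either $M^2>0$ and
$h^0(M)=\frac12M^2+2$, or $M\cong\sO(kC)$ with $k=h^0(M)-1$ and $C$ a smooth
elliptic curve moving in a pencil.
\end{theorem}

\begin{prop}\label{Prop_Stable}
$\sF|_\Sigma$ is $\mu$--stable with respect to $A$.
\end{prop}

\begin{proof}
By \eqref{Eq_Table} the slope of $\sF|_\Sigma$ is
\[
\mu_+=\tfrac12A_+\cdot G=4,\qquad\text{respectively}\qquad
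\mu_-=\tfrac12A_-\cdot H=10.
\]
Let $\sQ$ be a torsion-free rank one quotient of $\sF|_\Sigma$ and let $M$ be the
line bundle $\sQ^{**}$. We have to show that $A\cdot M>\mu$.

The tautological sections generate $\sQ$, which agrees with $M$ away from
finitely many points. So $|M|$ has no fixed component. Two sections which map to
zero in $\sQ$ lie in a subsheaf of rank one, so their wedge product vanishes. By
Lemma~\ref{Lem_Wedge}, the kernel of $(\C^n)^*\to H^0(M)$ therefore has dimension
at most one; that is,
\[
h^0(M)\geq n-1.
\]
We go through the two alternatives in Theorem~\ref{Thm_SD}.

Suppose that $M^2>0$. For the sign $+$ we have $M^2\geq2$, and for the sign $-$
we have $M^2=2h^0(M)-4\geq4$. The Hodge index theorem gives
\[
(A\cdot M)^2\geq A^2M^2\geq
\begin{cases}
40>\mu_+^2&\text{for the sign }+,\\
120>\mu_-^2&\text{for the sign }-.
\end{cases}
\]
Since $A\cdot M>0$, this proves the inequality.

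Suppose that $M\cong\sO(kC)$, so that $k\geq n-2$. It suffices to prove
$A\cdot C\geq5$, because then $A\cdot M\geq5>\mu_+$, respectively
$A\cdot M\geq15>\mu_-$. Take $C$ general in its pencil. The $K3$ surface $\Sigma$
is not the ruled surface $E$, so $C\not\subset E$, and the blow-down maps $C$
birationally onto a projective curve of degree $H\cdot C$. As $C$ is not
rational, $H\cdot C\geq3$. For the same reason the base-point free system $|G|$
cannot have degree one on $C$. If $G\cdot C\geq2$, then
$A\cdot C\geq(G+H)\cdot C\geq5$. If $G\cdot C=0$, then, since $C^2=0$ and
$G^2\geq0$, the Hodge index theorem forces $G$ and $C$ to be proportional. In
that case $G^2=0$, so the sign is $-$, and $C$ is a positive integer multiple of
the primitive class $G$. Hence $A\cdot C\geq A_-\cdot G=5$.
\end{proof}

Together with Proposition~\ref{Prop_CN} and Theorem~\ref{Thm_Gluing}, the
following statement proves Theorem~\ref{Thm_Main}.

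\begin{theorem}\label{Thm_Explicit}
Let $(Z_\pm,\Sigma_\pm)$ be any framed building blocks arising from \#13 and \#14,
and let $\fr$ be any matching with $\fr^*B_-=B_+$. Then the bundles
\eqref{Eq_Bundles} satisfy the hypotheses of Theorem~\ref{Thm_Gluing}.
\end{theorem}

\begin{proof}
Proposition~\ref{Prop_Rigid} gives (c) and shows that $\sE_\pm|_{\Sigma_\pm}$ is
spherical.

The first Chern classes $B_\pm$ correspond under $\fr$ by assumption. By
Riemann--Roch,
\[
0=\chi\bigl(\sEnd_0(\sE_\pm|_{\Sigma_\pm})\bigr)
=6+B_\pm^2-4c_2(\sE_\pm|_{\Sigma_\pm}),
\]
so $c_2(\sE_\pm|_{\Sigma_\pm})=-6$. As $\fr$ preserves orientations, (a) holds.

Finally, $B_\mp$ has type $(1,1)$, so the matching condition gives
\[
[\omega_{I,\pm}]\cdot B_\pm=[\omega_{J,\mp}]\cdot B_\mp=0.
\]
The K\"ahler class $[\omega_{I,\pm}]$ lies in $N_\pm\otimes\R$, where the
orthogonal complement of $B_\pm$ is spanned by $A_\pm$. It is therefore a
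positive multiple of $A_\pm$, and Proposition~\ref{Prop_Stable} completes the
proof of (b).
\end{proof}

\end{document}
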